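\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}

\title{Additive polynomials over fields with few types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an infinite field, possibly with extra structure, having countably many $1$-types over each of its finite subsets. Milliet proved that if $K$ has characteristic $p>0$, then no finite extension of $K$ has degree divisible by $p$, so that every algebraic extension of $K$ is Artin-Schreier closed. A short self-contained proof is given here. It uses only one-variable formulas and no stability theory. The same argument extracts $n$th roots in $K$, and so also recovers Milliet's corollary that $K$ is algebraically closed when $p=2$.
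\end{abstract}

\maketitle

In \cite{Mil2}, Milliet studied fields and rings under the following hypothesis, which is due to Belegradek.

\begin{defn*}
A structure $M$ is \emph{weakly small} if the space $S_1(A)$ of complete $1$-types over $A$ is countable for every finite $A\subset M$.
\end{defn*}

Infinite fields are known to be algebraically closed when they are omega-stable \cite[Macintyre]{Mac}, small \cite[Wagner]{W1}, or $d$-minimal of positive characteristic \cite[Wagner, Poizat]{W2,Poi}. Wagner showed in \cite{W1} that an infinite weakly small field has no Artin-Schreier or Kummer extension, and asked whether it is algebraically closed. In characteristic zero this is open even for minimal fields; see \cite[Conant, Freitag, Terry, Ye]{CFTY} for the bounded case. The obstacle to Macintyre's method is that a finite extension $L$ of a weakly small field $K$ is defined on a Cartesian power of $K$, whereas the hypothesis only counts $1$-types.

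The main theorem of \cite{Mil2} overcomes this obstacle for Artin-Schreier extensions: every algebraic extension of an infinite weakly small field is Artin-Schreier closed. Its proof has two stages. First, the Cantor rank and degree and a local chain condition from \cite{Mil1} show that $K$ has no proper definable additive subgroup of finite index. Second, the additive group of $L$ is viewed as an abelian structure. Quantifier elimination and stratified ranks show that it has no dense forking chain, and the Lascar inequalities for Pillay's $U_\alpha$-ranks then show that $x\mapsto x^p-x$ has an image of finite index.

The second stage can be avoided altogether. By a theorem of Whaples \cite{Wh}, a field of characteristic $p$ on which all non-zero additive polynomials are surjective has no finite extension of degree divisible by $p$, and this surjectivity is a statement in one variable. Whaples' theorem has short proofs, and we include one. The first stage can be replaced by a pigeonhole argument.

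Section \ref{tool} contains the only use of the countability of $S_1(A)$. In Section \ref{fields} we find types that are invariant under translation, and derive Milliet's theorem and its corollary in characteristic $2$ \cite[Corollaries 2.18--2.20]{Mil2}. No result of \cite{Mil1,Mil2,W1} is assumed. We do not discuss the parts of \cite{Mil2} on division rings, difference fields and rings.

\section{A weakly small tool}\label{tool}

Elements are taken in a sufficiently saturated and homogeneous elementary extension of the structure at hand. We write $a\equiv_A b$ when $a$ and $b$ have the same type over $A$. They are \emph{interalgebraic over $A$} if $a\in\acl(Ab)$ and $b\in\acl(Aa)$.

The next lemma is a form of the invariance of the Cantor rank under finite correspondences; compare \cite[Lemmas 1.1 and 1.6]{Mil1}.

\begin{lem}\label{few}
Let $A$ be a finite subset of an infinite weakly small structure. There is some $x\notin\acl(A)$ such that the elements interalgebraic with $x$ over $A$ realise only finitely many types over $A$.
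\end{lem}

\begin{proof}
Call $Z\subset S_1(A)$ \emph{full} if its set of realisations is closed under interalgebraicity over $A$. The non-algebraic types form a non-empty closed full set. By compactness and Zorn's lemma, it contains a minimal non-empty closed full set $Z$. It suffices to show that $Z$ is finite, for then any $x$ realising a type in $Z$ will do.

We claim that the set of isolated points of $Z$ is full. Let $a$ and $b$ be interalgebraic over $A$, with $\tp(b/A)$ isolated in $Z$ by $\psi(v)$. Choose a formula $\varphi(u,v)$ over $A$, true of $(a,b)$, with finite fibres in both variables. Then $a$ satisfies $\exists v\,(\varphi(u,v)\wedge\psi(v))$. Suppose that $a'$ satisfies this formula with witness $b'$, and that $\tp(a'/A)\in Z$. By fullness $\tp(b'/A)\in Z$, so $b'\equiv_A b$. Hence $a'$ is conjugate over $A$ to one of the finitely many solutions of $\varphi(u,b)$. So $\tp(a/A)$ has a finite neighbourhood in $Z$, and is isolated.

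The non-isolated points of $Z$ therefore form a closed full set too. This set is not $Z$, as a non-empty countable compact Hausdorff space has an isolated point. By minimality it is empty. Thus $Z$ is discrete and compact, hence finite.
\end{proof}

\section{Weakly small fields}\label{fields}

From now on, $K$ is an infinite weakly small commutative field, possibly with extra structure. We begin with a counterpart of the translation invariance of the generic type of a stable field. For related arguments with almost stabilisers, see \cite{Poi} and \cite[Theorem 2.2]{Mil2}.

\begin{prop}\label{inv}
For every finite $A\subset K$, there are a subfield $k$ of $K$ containing $A$ and an element $x$ transcendental over $k$ such that
$$y+a\equiv_k y\quad\text{for all } y\in k(x)\setminus k\text{ and all } a\in k.$$
\end{prop}

\begin{proof}
Unless $K$ is algebraic over a finite field, we enlarge $A$ so that it generates an infinite subfield. Take $x$ as in Lemma \ref{few}, and let $c$ be the finite number of types obtained there. If $k$ is a subfield of $K$ with $A\subset k\subset\acl(A)$, then $x$ is transcendental over $k$, and every element of $k(x)\setminus k$ is interalgebraic with $x$ over $A$. Let $T$ be the set of types over $k$ realised in $k(x)\setminus k$, and put $N=|T|$.

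\smallskip
\textit{(1) We can choose $k$ so that $N$ is finite and $N^2<|k^\times|$.}

If $A$ generates an infinite field, let $k$ be that field. Its elements are definable over $A$, so $N\leq c$. Otherwise, $A$ lies in arbitrarily large finite subfields $k$ of $K$. If $|k|=p^n$, a generator of $k$ has at most $n$ conjugates over $A$, so each type over $A$ has at most $n$ extensions to $k$. Hence $N\leq cn$, and $(cn)^2<p^n-1$ for large $n$.

\smallskip
\textit{(2) For such a $k$, the translations by elements of $k$ fix every type in $T$.}

The group of maps $y\mapsto\lambda y+a$, with $\lambda\in k^\times$ and $a\in k$, acts on $T$. Fix $t\in T$, and put
$$S=\{a\in k: t+a=t\},\qquad M=\{\lambda\in k^\times:\lambda t=t\}.$$
These subgroups of $k^+$ and $k^\times$ have index at most $N$, so $|M|>N$ by (1). Conjugating a translation by a dilation shows that $\lambda S=S$ for all $\lambda\in M$.

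Let $a\in k$. By the pigeonhole principle, there are distinct $\lambda,\mu\in M$ with $(\lambda-\mu)a\in S$. The group $(\lambda-\mu)S$ is contained in $S$, and has the same finite index in $k^+$ as $S$. It therefore equals $S$, and so $a\in S$.
\end{proof}

A polynomial $P$ is \emph{additive} if $P(X+Y)=P(X)+P(Y)$.

\begin{cor}\label{onto}
Every non-zero additive polynomial $P\in K[X]$ maps $K$ onto $K$. In particular, $K$ is perfect.
\end{cor}

\begin{proof}
Let $a\in K$, and apply Proposition \ref{inv} to the set consisting of $a$ and the coefficients of $P$. As $P$ is not constant, $P(x)+a\equiv_k P(x)$. So $P(x)+a=P(z)$ for some $z$, that is, $a=P(z-x)$. The equation $P(X)=a$ has a solution in an elementary extension of $K$, hence in $K$. For perfection in characteristic $p$, take $P=X^p$.
\end{proof}

What remains is the implication of Whaples' theorem quoted in the introduction. Elementary proofs of it were given by Delon and by Kaplansky \cite{Kap}; see Kuhlmann's account \cite{Kuh}. The argument below is a variant of Kaplansky's, and we claim no novelty for it.

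\begin{thm}[Milliet]\label{main}
Let $K$ be an infinite weakly small field of characteristic $p>0$. No finite extension of $K$ has degree divisible by $p$, and every algebraic extension of $K$ is Artin-Schreier closed.
\end{thm}

\begin{proof}
As $K$ is perfect, it suffices for the first assertion to consider a Galois extension $L/K$ of finite degree $n$, with group $G$. The trace $\Tr\colon L\to K$ is onto; choose $\theta\in L$ with $\Tr(\theta)=1$. Let $V$ be the additive group generated by the elements $\sigma\theta-\tau\theta$ for $\sigma,\tau\in G$. It is finite and $G$-invariant, and the trace vanishes on it. Put
$$P(X)=\prod_{v\in V}(X-v).$$
This polynomial has coefficients in $K$, since $V$ is $G$-invariant. It is additive, since $P(X+Y)-P(X)-P(Y)$ has degree less than $|V|$ in $X$ and vanishes whenever $X\in V$.

For $\sigma\in G$ we have $\sigma\theta-\theta\in V$, so $\sigma(P(\theta))=P(\sigma\theta)=P(\theta)$. Thus $P(\theta)\in K$, and Corollary \ref{onto} gives some $a\in K$ with $P(a)=P(\theta)$. Then $\theta-a\in V$, whence
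$$1=\Tr(\theta)=\Tr(a)=na.$$
So $p$ does not divide $n$.

Now let $b$ be algebraic over $K$. Over $K(b)$, the polynomial $X^p-X-b$ either splits or is irreducible. Irreducibility would give an extension of $K$ of degree $p\,[K(b):K]$. So the polynomial splits in $K(b)$, hence in every extension of $K$ containing $b$.
\end{proof}

For the application to characteristic $2$ we also need $n$th roots. They come from Proposition \ref{inv} by combining translation with inversion, an idea used in \cite[Poizat]{Poi} and \cite{Mil2}.

\begin{cor}[Wagner]\label{roots}
For every $n\geq1$, every $a\in K^\times$ is an $n$th power in $K$.
\end{cor}

\begin{proof}
Apply Proposition \ref{inv} to $\{a\}$, and put $y=x^n$. Both $y$ and $y^{-1}$ are $n$th powers lying in $k(x)\setminus k$, so $y+a$ and $y^{-1}+a^{-1}$ are non-zero $n$th powers. Hence
$$a=\frac{y+a}{y\,(y^{-1}+a^{-1})}$$
is an $n$th power in an elementary extension of $K$, and so in $K$.
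\end{proof}

\begin{rmq}
For locally finite fields, the proof of \cite[Theorem 2.2]{Mil2} in the arXiv version infers from the $p$-divisibility of $K^\times$ that it has no proper subgroup of finite index. This only excludes indices divisible by $p$. Corollary \ref{roots} covers the locally finite case as well.
\end{rmq}

The last corollary is deduced as in \cite{Mil2}, from two classical results.

\begin{fact}\label{classical}\leavevmode
\begin{enumerate}
\item \emph{(Kummer \cite[VI, \S6]{Lan})} If $\ell$ is a prime and a field $F$ contains a primitive $\ell$th root of unity, then every cyclic extension of $F$ of degree $\ell$ is generated by an $\ell$th root of an element of $F$.
\item \emph{(Feit, Thompson \cite{FT})} Every finite group of odd order is soluble.
\end{enumerate}
\end{fact}

\begin{cor}[Milliet]
An infinite weakly small field $K$ has no proper finite Galois extension with soluble group. If $K$ has characteristic $2$, it is algebraically closed.
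\end{cor}

\begin{proof}
If the first assertion fails, $K$ has a cyclic extension of prime degree $\ell$; choose $\ell$ minimal. By Theorem \ref{main}, $\ell$ is not the characteristic. Adjoining a primitive $\ell$th root of unity gives an abelian extension of degree less than $\ell$, which is trivial by minimality. Fact \ref{classical}(1) now contradicts Corollary \ref{roots}.

In characteristic $2$, every finite Galois extension of $K$ has odd degree by Theorem \ref{main}. Its group is soluble by Fact \ref{classical}(2), hence trivial. Being perfect, $K$ is algebraically closed.
\end{proof}

\end{document}
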